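\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\bar M}
\begin{document}

\title{BH Punctures with Prescribed Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the masses of black hole punctures can be prescribed along with their positions, momenta and spins. For any number of holes, at any separations and with any momenta, data with given ADM masses $M_i$ at the punctures exist whenever $|S_i|<\chi_*M_i^2$, where $\chi_*>0.928$ is the optimal constant. The usual iteration for the bare masses then converges from every starting point. We prove uniqueness in two regimes of practical interest, and show that it fails in general, even for a nonspinning binary.
\end{abstract}

We work with York's conformal form of the vacuum constraints~\cite{York}, on a maximal and conformally flat slice. Thus $g_{ab}=\psi^4\delta_{ab}$ and $K_{ab}=\psi^{-2}\hat K_{ab}$. The holes sit at distinct points $x_1,\dots,x_N\in\R^3$, and we write $r_i=|x-x_i|$ and $d_{ij}=|x_i-x_j|$. The tensor $\hat K$ is the sum of the Bowen--York tensors~\cite{BY}
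\[
\hat K_i^{ab}=\frac{3}{2r_i^2}\Big(2P_i^{(a}n^{b)}-(\delta^{ab}-n^an^b)\,P_i\cdot n\Big)+\frac{6}{r_i^3}\,(S_i\times n)^{(a}n^{b)},
\]
where $n=(x-x_i)/r_i$. The remaining constraint is
\begin{equation}\label{ham}
-\Delta\psi=\kappa\,\psi^{-7},\qquad \kappa=\tfrac18|\hat K|^2 .
\end{equation}
For one hole alone the source is
\begin{equation}\label{kap}
\kappa_i=\frac{9\big(|P_i|^2+2(P_i\cdot n)^2\big)}{16\,r_i^4}+\frac{k_{S_i}(n)}{r_i^6}+\mbox{const}\,\frac{n\cdot(P_i\times S_i)}{r_i^5},
\qquad k_S=\tfrac94|S\times n|^2 .
\end{equation}

\section{Puncture Data with Bare Masses}

Brandt and Br\"ugmann~\cite{BB1,BB2} solve (\ref{ham}) in the form $\psi=u+\sum_i m_i/(2r_i)$, where $u$ is regular on $\R^3$ and tends to $1$ at infinity. Each puncture is an asymptotically flat end, with ADM mass
\begin{equation}\label{mass}
M_i(m)=m_i\Big(u(x_i)+\sum_{j\ne i}\frac{m_j}{2d_{ij}}\Big).
\end{equation}

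\noindent{\em Advantages:}\\
1. For every choice of $x_i$, $P_i$, $S_i$ and $m_i>0$ there is exactly one solution.\\
2. It lies between $1$ and its first order approximation in $\kappa$.\\
{\em Disadvantages:}\\
1. The bare masses $m_i$ are not the masses of the ends. The $M_i$ are known only after the constraint has been solved.\\
2. The existence theorem does not say which values of the $M_i$ occur, or whether they determine the data.

\section{The Method of Root Finding}

In practice one chooses target masses $\bM_i>0$ and searches numerically for a root of
\begin{equation}\label{target}
M_i(m)=\bM_i,\qquad i=1,\dots,N;
\end{equation}
see Baker~\cite{Baker} and Tichy and Marronetti~\cite{TM}. The simplest scheme solves the constraint for the current guess $m^{(\ell)}$, freezes the resulting $u^{(\ell)}$, and takes as the next guess the positive solution of
\begin{equation}\label{iter}
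m_i^{(\ell+1)}\Big(u^{(\ell)}(x_i)+\sum_{j\ne i}\frac{m_j^{(\ell+1)}}{2d_{ij}}\Big)=\bM_i .
\end{equation}
To our knowledge this is how the TwoPunctures code, which is based on~\cite{ABT}, treats target masses.

\noindent{\em Advantages:}\\
1. The input consists of ADM quantities, and any puncture solver can be used.\\
2. For one spinning hole the admissible range is known numerically: it ends at $|S|/M^2\approx0.928$~\cite{DLT,Lovelace}. The endpoint is the limit $m\to0$, in which the inner end becomes a cylinder. The limiting data were constructed in~\cite{DG,GC,WBO}.\\
{\em Disadvantages:}\\
1. For several boosted and spinning holes we know of no proof that (\ref{target}) has a root, that a root is unique, or that (\ref{iter}) converges.\\
2. Other constructions do not settle these questions. Gluing~\cite{CCI,SW} prescribes the ADM parameters of well separated bodies, but does not produce puncture data. The boosted trumpets of~\cite{HHO} have a mass parameter that is fixed in advance, but have no inner asymptotically flat ends. Recent parametric models~\cite{DL} are numerical and take bare masses as input.

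\section{A Variational Method}

Our starting point is that the $N$ masses derive from one potential: $M_i=\partial W/\partial t_i$, where $t_i=\log m_i$. The roots of (\ref{target}) are therefore the critical points of
\[
F(t)=W-\sum_i\bM_it_i .
\]
The growth of $F$ for small bare masses is governed by the constant
\begin{equation}\label{chi}
\chi_*=\frac34\Big(\inf_{w}\ \big\langle w^2+4|\nabla w|^2\big\rangle^3\,\big\langle w^{-6}\sin^2\theta\big\rangle\Big)^{-1/2}.
\end{equation}
Here $w$ runs over positive $C^1$ functions on the unit sphere, and $\langle\cdot\rangle$ is the average. The infimum is positive by H\"older's inequality. We show in Section~\ref{small} that $\chi_*>0.928$.

\begin{theorem}\label{T1}
Let $N$, the positions and the momenta be arbitrary, and suppose that
\begin{equation}\label{sub}
|S_i|<\chi_*\bM_i^2\qquad\mbox{for all }i.
\end{equation}
Then $F$ attains its minimum, so there are puncture data with masses $\bM_i$. For every positive initial guess, the iteration (\ref{iter}) is well defined and converges to a root of (\ref{target}).
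\end{theorem}

\begin{theorem}\label{T2}
{\rm(a)} Let $N=2$, $S_1=S_2=0$, $|P_i|\le0.4\,\bM_i$ and $d_{12}\ge6\max(\bM_1,\bM_2)$. Then (\ref{target}) has exactly one root.

{\rm(b)} Fix $N$, targets $\bM_i$, spins $S_i$, and momenta $P_i^\circ$ with $P_i^\circ\times S_i=0$. There is an $\epsilon>0$ with the following property. Suppose all $|P_i-P_i^\circ|\le\epsilon$ and all $d_{ij}\ge1/\epsilon$. Then (\ref{target}) has exactly one root if (\ref{sub}) holds, and no root if $|S_i|>\chi_*\bM_i^2$ for some $i$.
\end{theorem}

\begin{theorem}\label{T3}
Consider a nonspinning binary with $P_1=-P_2$ parallel to $x_2-x_1$. If $|P_1|/d_{12}$ exceeds a universal constant, then there are targets $\bM_1,\bM_2$ for which (\ref{target}) has at least two roots. The corresponding metrics are not related by any isometry that preserves the labels of the ends.
\end{theorem}

\noindent{\em Advantages:}\\
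1. Theorem~\ref{T1} needs no symmetry, no small momenta and no large separations. Without spin, all positive masses occur.\\
2. By Theorem~\ref{T2}(b), the constant $\chi_*$ cannot be increased for any $N$.\\
3. Theorem~\ref{T2}(b) covers both wide inspirals with arbitrary spin directions ($P_i^\circ=0$) and wide collisions of nonspinning holes at any energy ($S_i=0$).\\
4. Existing solvers need no modification.\\
{\em Disadvantages:}\\
1. The $M_i$ are masses of ends. We make no claim about horizon masses.\\
2. The constants in Theorems~\ref{T2}(b) and~\ref{T3} are not explicit. Uniqueness remains open for wide configurations with large $P_i\times S_i$. For close holes we do not claim that (\ref{sub}) is necessary.

The non-uniqueness in Theorem~\ref{T3} differs from that found by Pfeiffer and York in the extended thin sandwich system~\cite{PY}. Here the elliptic problem has a unique solution for each $m$, and it is the map $m\mapsto M$ that folds.

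\section{The Mass Potential}\label{pot}

The proofs require some freedom in the source and in the value at infinity. Call $\kappa\ge0$ \emph{admissible} if it is continuous away from the punctures and, for some $q>0$,
\[
\sqrt\kappa\le\frac1{2\sqrt N}\sum_j\Big(\frac q{r_j^2}+\frac{q^2}{r_j^3}\Big).
\]
Bowen--York sources are admissible, with $q$ depending only on $N$ and on bounds for the $|P_j|$ and $|S_j|$. For $\eta>0$ put
\[
h_i=\frac{m_i}{2r_i},\qquad h=\eta+\sum_ih_i,\qquad G[f](x)=\int\frac{f(y)\,dy}{4\pi|x-y|}.
\]
We solve (\ref{ham}) by $\psi=h+v$ with $v=G[\kappa\psi^{-7}]$, and set $u=\eta+v$. Unless stated otherwise, $\eta=1$.

The function $\kappa h^{-7}$ is bounded, and is $O(|x|^{-4})$ at infinity. Schauder's fixed point theorem therefore gives a solution $v\in C^1(\R^3)$ with $0\le v\le G[\kappa h^{-7}]$, as in the existence result of~\cite{BB1}. We use two further standard facts.

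\emph{Comparison.} Let $\psi_1$ be a positive subsolution and $\psi_2$ a positive supersolution of (\ref{ham}), on a ball or on $\R^3$, with the punctures removed. Suppose that $\psi_1-\psi_2$ is bounded above near the punctures, and that $\limsup(\psi_1-\psi_2)\le0$ at the outer boundary. Then $\psi_1\le\psi_2$. Indeed, $(\psi_1-\psi_2)_+$ is bounded and subharmonic, so its singularities are removable and the maximum principle applies. In particular $v$ is unique. Moreover, if $\psi_1\le\psi_2$ have expansions $m_i/(2r_i)+b+o(1)$ with the same $m_i$, then their masses $m_ib$ are ordered in the same way.

\emph{Scaling.} If $\psi$ is the solution with data $(x_i,\eta,m_i,\kappa)$, then $\lambda\psi(\lambda^2x)$ is the solution with data
\begin{equation}\label{scal}
\big(x_i/\lambda^2,\ \lambda\eta,\ m_i/\lambda,\ \lambda^{12}\kappa(\lambda^2x)\big).
\end{equation}

For nonnegative $v\in\dot H^1(\R^3)$ define
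\[
I(v,m)=\int\Big(\tfrac12|\nabla v|^2+\tfrac16\kappa\,(h+v)^{-6}\Big)dx .
\]
This functional is jointly convex in $(v,m)$. The solution satisfies its Euler--Lagrange equation in $v$, and is therefore its minimizer. Put
\[
E(m)=\min_vI(v,m),\qquad W=\eta\sum_im_i+\sum_{i<j}\frac{m_im_j}{2d_{ij}}-\frac{E(m)}{2\pi}.
\]
The scaling (\ref{scal}) leaves $E$, $W$ and the $M_i$ unchanged.

\begin{lemma}\label{L1}
{\rm(a)} If $\eta\le1$, then $\psi\le1+\sum_j(m_j+q)/(2r_j)$.

{\rm(b)} $E$ is convex in $m$, and $\partial E/\partial m_i=-2\pi v(x_i)$. Hence $\partial W/\partial t_i=M_i$.

{\rm(c)} The mass $M_i$, evaluated at $\eta(1+z_0)$ and $m_j(1+z_j)$, extends holomorphically to $\max_j|z_j|<1/200$. There it is bounded by three times its value at $z=0$. Moreover $\partial u/\partial\eta>0$.

{\rm(d)} If $\eta=1$ and $v(x_i)<1/6$ for all $i$, then the Hessian of $W$ in $t$ is positive definite.
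\end{lemma}

\begin{proof}
(a) We use the extreme Reissner--Nordstr\"om barrier of~\cite{DG}. With $A_j=1+q/r_j$, let $\psi_+=1+\sum_j(h_j+A_j^{1/2}-1)$. Admissibility and the Cauchy--Schwarz inequality give $\kappa\le\sum_jq^2A_j^2/(4r_j^4)$. Since $\psi_+\ge A_j^{1/2}$,
\[
\kappa\psi_+^{-7}\le\sum_j\frac{q^2}{4r_j^4}A_j^{-3/2}=-\Delta\psi_+ .
\]
Thus $\psi\le\psi_+$. Finally, $A_j^{1/2}-1\le q/(2r_j)$.

(b) Minimizing a jointly convex function over one variable leaves a convex function. If $v$ is the solution at $m$, then $I(v,\cdot)$ is differentiable and touches $E$ from above at $m$. So $E$ is differentiable there, with
\[
\frac{\partial E}{\partial m_i}=-\int\frac{\kappa\psi^{-7}}{2r_i}\,dx=-2\pi v(x_i).
\]

(c) Let $V=7\kappa\psi^{-8}$. For bounded $g$, let $Tg$ be the decaying solution of $(-\Delta+V)y=V\psi g$. Since $(-\Delta+V)\psi\ge V\psi$, the maximum principle gives $|Tg|\le\|g\|_\infty\psi$. For complex $g$, apply it to the real parts of the functions $e^{i\alpha}g$.

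Write the new solution as $\psi(1+f)$, and put
\[
g_z=\psi^{-1}\Big(z_0\eta+\sum_jz_jh_j\Big),\qquad Q(f)=\tfrac17\big((1+f)^{-7}-1+7f\big).
\]
The equation becomes $f=g_z+\psi^{-1}T\big(Q(f)-g_z\big)$. We have $|g_z|\le\max|z_j|$, and $|Q'|<1/2$ for $|f|\le1/50$. So for $\max|z_j|<1/200$ the right side is a contraction of the ball $\|f\|_\infty\le1/50$, and its fixed point is holomorphic in $z$. The new value of $v(x_i)$ is $G[\kappa\psi^{-7}(1+f)^{-7}](x_i)$, whose modulus is at most $2v(x_i)$. This gives the bound on $M_i$.

The derivative $\phi=\partial u/\partial\eta$ solves $(-\Delta+V)\phi=0$ on $\R^3$ and tends to $1$ at infinity. Since $V$ is bounded and nonnegative, $\phi>0$ by the strong maximum principle.

(d) Let dots denote derivatives along a line $t+sa$. Then $\dot h=\sum a_ih_i$ and $\ddot h=\sum a_i^2h_i$, so $\dot h^2\le\psi\ddot h$. Since $I(v,\cdot)$ touches $E$ from above,
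\[
\ddot E\le\int\big(7\kappa\psi^{-8}\dot h^2-\kappa\psi^{-7}\ddot h\big)\le6\int\kappa\psi^{-7}\ddot h=12\pi\sum_ia_i^2m_iv(x_i).
\]
The terms $m_im_j$ are convex in $t$. Hence $\ddot W\ge\sum_ia_i^2m_i\big(1-6v(x_i)\big)$.
\end{proof}

\section{Small Bare Masses}\label{small}

For a continuous function $k\ge0$ on the sphere, define
\[
e_k(w)=\int_{S^2}\Big(\tfrac12|\nabla w|^2+\tfrac18w^2+\tfrac16kw^{-6}\Big),\qquad\mu_*(k)=\frac1\pi\inf_{w>0}e_k(w).
\]
For $k=k_S$, the Euler--Lagrange equation of $e_k$ is the equation for the profile of a cylindrical end studied in~\cite{HHO,GC,WBO}. Replacing a test function $w$ by $(w^2+\zeta^{1/4})^{1/2}$ shows that
\begin{equation}\label{cont}
k\le k'\le k+\zeta\quad\Longrightarrow\quad\mu_*(k)\le\mu_*(k')\le\mu_*(k)+C\zeta^{1/4}.
\end{equation}

Let $a$ and $b$ be the two averages in (\ref{chi}). Then
\[
\frac1\pi e_{k_S}(\lambda w)=\tfrac12\big(a\lambda^2+3|S|^2b\lambda^{-6}\big).
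\]
Minimizing over $\lambda$ and $w$ gives
\begin{equation}\label{mustar}
\mu_*(k_S)^2=\tfrac43|S|\inf_w\sqrt{a^3b}=|S|/\chi_* .
\end{equation}

To bound $\chi_*$, take $w=(1+\sigma\cos^2\theta)^{-1}$ with $\sigma=1/20$. We use $\langle\cos^{2j}\theta\rangle=1/(2j+1)$ and the Taylor polynomials of $(1+y)^{-2}$ and $(1+y)^{-4}$ of degrees $4$ and $2$, which are upper bounds for $y\ge0$. This gives
\begin{align*}
a&\le1-\tfrac23\sigma+\tfrac35\sigma^2-\tfrac47\sigma^3+\tfrac59\sigma^4+16\sigma^2\big(\tfrac2{15}-\tfrac8{35}\sigma+\tfrac{20}{63}\sigma^2\big)<0.97301,\\
b&=\sum_{j=0}^6\binom6j\frac{2\sigma^j}{(2j+1)(2j+3)}<0.7089 .
\end{align*}
Hence $a^3b<0.6531<(0.75/0.928)^2$, so $\chi_*>0.928$.

\begin{lemma}\label{L2}
Let $N=1$ and $x_1=0$.

{\rm(a)} If $r^6\kappa$ is nondecreasing along rays from the origin, then $dM/dm>0$.

{\rm(b)} If $\kappa=k(n)/r^6$, then $M=\mu_k(\eta m)$, where $\mu_k$ is an increasing bijection from $(0,\infty)$ onto $(\mu_*(k),\infty)$.
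\end{lemma}

\begin{proof}
(a) For $\lambda\ge1$ we have $\lambda^{12}\kappa(\lambda^2x)\ge\kappa(x)$. Scaling and comparison give
\[
M(\eta=1,\lambda m)\ge M(\eta=\lambda,m).
\]
Differentiating at $\lambda=1$ yields $dM/dm\ge\partial u(0)/\partial\eta>0$.

(b) The source is invariant under (\ref{scal}), so $M$ depends only on $\eta m$. Set $\eta=1$. By (a), $\mu_k$ is increasing, and clearly $\mu_k(m)\ge m$. It remains to find $\mu_k(0+)$. Lemma~\ref{L1}(b) gives $dE/d\log m=-2\pi(\mu_k(m)-m)$, so
\[
\pi\mu_k(0+)=\lim_{m\to0}\frac{E(m)}{2\log(1/m)} .
\]
Substitute $r=e^\tau$ and $v=r^{-1/2}w$, and put $s(\tau)=e^{\tau/2}+\frac m2e^{-\tau/2}$. Then
\[
I=\int_\R d\tau\int_{S^2}\Big(\tfrac12w_\tau^2+\tfrac12|\nabla w|^2+\tfrac18w^2+\tfrac16k\,(w+s)^{-6}\Big).
\]

For an upper bound, take a fixed positive function $w(n)$ on the interval $2\log m\le\tau\le0$, and cut it off linearly within unit distance of the endpoints. Outside this interval the integral of $s^{-6}$ is bounded independently of $m$. So $E\le2\log(1/m)\,e_k(w)+C_w$, and therefore $\mu_k(0+)\le\mu_*(k)$.

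For a lower bound, let $w$ be the solution and keep only the interval $2\log m+L\le\tau\le-L$, on which $s\le2e^{-L/2}$. Since $(w+s)^2\le(1+\zeta)w^2+(1+1/\zeta)s^2$, the inner integral is at least
\[
\frac{e_k(w+s)-C_\zeta e^{-L}}{1+\zeta}\ge\frac{\pi\mu_*(k)-C_\zeta e^{-L}}{1+\zeta}.
\]
Let $m\to0$, then $L\to\infty$, then $\zeta\to0$. This gives $\mu_k(0+)\ge\mu_*(k)$.
\end{proof}

Thus for one hole with $P=0$, condition (\ref{sub}) is both necessary and sufficient. The next lemma shows that the other holes cannot raise the threshold.

\begin{lemma}\label{L3}
Fix $N$, the spins, and $\Lambda,\zeta>0$. There is an $m_->0$ with the following property. If all $|P_j|$, $m_j$ and $1/d_{jl}$ are at most $\Lambda$, and $m_i\le m_-$, then
\[
M_i(m)\le\sqrt{|S_i|/\chi_*}+\zeta .
\]
\end{lemma}

\begin{proof}
By (\ref{cont}), choose $\zeta'>0$ such that $k=k_{S_i}+\zeta'$ satisfies $\mu_*(k)<\mu_*(k_{S_i})+\zeta$. We have $r_i^6\kappa=k_{S_i}+O(r_i)$, uniformly in the allowed parameters. So there is an $R<1/(2\Lambda)$ such that $\kappa\le k/r_i^6$ on the ball $r_i\le R$.

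On the boundary of this ball, Lemma~\ref{L1}(a) gives $\psi\le\beta$, where $\beta=1+N(\Lambda+q)/(2R)$. The one-puncture solution with source $k/r_i^6$, bare mass $m_i$ and $\eta=\beta$ is at least $\beta$ everywhere. By comparison it lies above $\psi$ in the ball. Hence $M_i\le\mu_k(\beta m_i)$. The right side tends to $\mu_*(k)$ as $m_i\to0$, and (\ref{mustar}) completes the proof.
\end{proof}

\section{Existence and Convergence}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $\partial F/\partial t_i=M_i-\bM_i\ge m_i-\bM_i$. So all critical points lie in the region $D=\{m_i\le\bM_i\mbox{ for all }i\}$, and $\inf F=\inf_DF$.

By (\ref{sub}) and Lemma~\ref{L3}, there are $c>0$ and $0<m_-<\min_i\bM_i$ such that $\partial F/\partial t_i\le-c$ at all points of $D$ with $m_i\le m_-$. Raise the small coordinates to $\log m_-$ one at a time. This gives
\[
F(t)\ge\mbox{const}+c\sum_i(\log m_--t_i)_+\qquad\mbox{on }D .
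\]
The sublevel sets of $F$ in $D$ are therefore compact, and $F$ attains its minimum.

We next identify (\ref{iter}) as an instance of the concave--convex procedure~\cite{YR}. By Lemma~\ref{L1}(b), the function $\sum m_i-E/2\pi$ is concave in $m$, with gradient $u(x_i)$. Replace it in $F$ by its tangent plane at $m^{(\ell)}$. The result is
\[
F_\ell(t)=\mbox{const}+\sum_i\big(u^{(\ell)}(x_i)\,e^{t_i}-\bM_it_i\big)+\sum_{i<j}\frac{e^{t_i+t_j}}{2d_{ij}} .
\]
Thus $F_\ell\ge F$, and the two functions have the same value and gradient at $t^{(\ell)}$.

The function $F_\ell$ is strictly convex and coercive, and (\ref{iter}) is the equation $\nabla F_\ell=0$. So $t^{(\ell+1)}$ is well defined, and $F(t^{(\ell+1)})\le F(t^{(\ell)})$. Since $u\ge1$, we also have $t^{(\ell+1)}\in D$. All iterates with $\ell\ge1$ therefore lie in a compact box. On this box the Hessians of the $F_\ell$ lie between two positive constants $2c_1$ and $c_2$. With $s_\ell=|t^{(\ell+1)}-t^{(\ell)}|$ we obtain
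\begin{equation}\label{desc}
F(t^{(\ell)})-F(t^{(\ell+1)})\ge c_1s_\ell^2,\qquad|\nabla F(t^{(\ell)})|\le c_2s_\ell .
\end{equation}
So $F(t^{(\ell)})$ decreases to a limit $F_\infty$, and every accumulation point of the iterates is a root.

To show that the whole sequence converges, we follow the argument of~\cite{AMA}. By Lemma~\ref{L1}(c), $F$ is real analytic. The {\L}ojasiewicz inequality~\cite{Loj} states that near any point $t^*$ one has $|F-F(t^*)|^{1-\gamma}\le C|\nabla F|$, for some $C$ and some $\gamma\in(0,1)$. The set of accumulation points is compact, and $F=F_\infty$ on it. So one such inequality holds at $t^{(\ell)}$ for all large $\ell$.

Put $f_\ell=F(t^{(\ell)})-F_\infty$. If some $f_\ell$ with $\ell\ge1$ vanishes, the sequence is constant from then on. Otherwise (\ref{desc}) gives, for large $\ell$,
\[
f_\ell^\gamma-f_{\ell+1}^\gamma\ge\gamma f_\ell^{\gamma-1}(f_\ell-f_{\ell+1})\ge\frac{\gamma c_1}{Cc_2}\,s_\ell .
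\]
Hence $\sum s_\ell<\infty$, and the iterates converge.
\end{proof}

\section{Uniqueness}

In both parts of Theorem~\ref{T2} we confine all roots to a box on which $W$ is strictly convex in $t$. The root given by Theorem~\ref{T1} is then the only one.

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Write $d=d_{12}$, and let $m$ be a root, so that $m_j\le\bM_j$. Define $\alpha_j,\beta_j>0$ by
\[
\alpha_j=\beta_j+1.7\,\bM_j,\qquad 2\alpha_j^{1/4}\beta_j^{3/4}=m_j,
\]
and put $\Phi_j=(1+\alpha_j/r_j)^{1/4}(1+\beta_j/r_j)^{3/4}$. A direct computation and (\ref{kap}) give
\[
-\Phi_j^7\Delta\Phi_j=\frac{3(\alpha_j-\beta_j)^2}{16\,r_j^4}\Big(1+\frac{\beta_j}{r_j}\Big)^4\ge\frac{27|P_j|^2}{8\,r_j^4}\ge2\kappa_j .
\]
Since $\kappa\le2\kappa_1+2\kappa_2$, the function $\Phi_1+\Phi_2-1$ is a supersolution. It has the same bare masses as $\psi$. Expanding it at $x_i$, and letting $j$ denote the other hole, we find
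\[
M_i\le\tfrac12\sqrt{\alpha_i\beta_i}\,\Big(3+\frac{\beta_i}{\alpha_i}\Big)+m_i\,\frac{\alpha_j+3\beta_j}{4d}.
\]
Because $\beta_j\le m_j/2$, the last fraction is at most $0.925\,\bM_j/d<1/6$.

The first term and $m_i$ both increase with $\beta_i$. At $\beta_i=0.17\,\bM_i$ the first term is less than $0.88\,\bM_i$, while $m_i>0.6\,\bM_i$. So $m_i\le0.6\,\bM_i$ would imply $M_i<0.98\,\bM_i$. Hence every root lies in the box $0.6\,\bM_i\le m_i\le\bM_i$.

On this box we use $v\le2\sum_jG[\kappa_j(1+h_j)^{-7}]$. For the term belonging to hole $i$, average $\kappa_i$ over spheres. For the other term, use $\kappa_j\le27|P_j|^2/(16r_j^4)$ and Newton's theorem for radial densities. The result is
\[
v(x_i)\le2\Big(\frac{|P_i|^2}{8m_i^2}+\frac{9|P_j|^2}{16\,m_jd}\Big)\le2\Big(\frac1{18}+\frac1{40}\Big)<\frac16 .
\]
By Lemma~\ref{L1}(d), $W$ is strictly convex on the box.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
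It suffices to prove each assertion eventually along any sequence of configurations with $P_i\to P_i^\circ$ and $d_{ij}\to\infty$. Let $\kappa_i^\circ$ be the source (\ref{kap}) with momentum $P_i^\circ$. Its cross term vanishes. Hence $r_i^6\kappa_i^\circ$ is nondecreasing along rays and is at least $k_{S_i}$.

Assume (\ref{sub}). By Lemma~\ref{L3}, all roots lie in a fixed box $m_-\le m_i\le\bM_i$. For fixed $m$ we have $\kappa h^{-7}\le C\sum_j(1+r_j)^{-4}$, and so $v\le C\sum_j(1+r_j)^{-1}$, with $C$ independent of the configuration. The translates $v(x_i+\cdot)$ therefore subconverge locally in $C^1$. Each limit is a decaying solution of the one-puncture problem with source $\kappa_i^\circ$, and this solution is unique. Thus $M_i(m)\to M_i^\circ(m_i)$, the mass of that single puncture.

By Lemma~\ref{L1}(c) and Vitali's theorem, the first derivatives also converge, uniformly on the box. So the Hessian of $W$ converges uniformly to the diagonal matrix with entries $m_i\,dM_i^\circ/dm_i$. These entries are positive by Lemma~\ref{L2}(a). Hence $W$ is eventually strictly convex on the box.

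Now assume $|S_i|>\chi_*\bM_i^2$. By (\ref{cont}) and (\ref{mustar}), there is a $\zeta>0$ such that $k=(\sqrt{k_{S_i}}-\zeta)_+^2$ satisfies $\mu_*(k)>\bM_i$. Suppose $m$ is a root. Let $\Psi$ be the one-puncture solution with source $k/r_i^6$, bare mass $m_i\le\bM_i$ and $\eta=1/2$.

By scaling and Lemma~\ref{L1}(a), there is an $R$, independent of the configuration, such that $\Psi\le1\le\psi$ on the sphere $r_i=R$. Inside this sphere, $r_i^3\sqrt\kappa-r_i^3\sqrt{\kappa_i^\circ}\to0$ uniformly. So eventually $\kappa\ge k/r_i^6$ there. Comparison gives
\[
M_i\ge\mu_k(m_i/2)>\mu_*(k)>\bM_i,
\]
a contradiction.
\end{proof}

\section{Non-Uniqueness}

We show that $W$ is not convex. The idea is that a close pair with opposite momenta looks from afar like one puncture with a source of order $r^{-6}$. By Lemma~\ref{L2}, the mass of such a puncture is almost constant for small $\eta m_1$. The second hole adds to this mass a term of order $m_1^{-2}$, which decreases.

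Let $B(x)$ be the Bowen--York tensor of a puncture at the origin with unit momentum $e_z$ and no spin. Take $x_1=0$, $x_2=\delta e_z$ and $P_1=-P_2=e_z/\delta$, and write $r=r_1$. Then
\[
\hat K=\delta^{-1}\big(B(x)-B(x-\delta e_z)\big).
\]
Denote the source by $\kappa_\delta$ and the energy by $E_\delta(\eta,m_1,m_2)$. Let $E_0(\eta,m_1)$ be the energy of one puncture with source
\[
\kappa_0=\tfrac18|\partial_zB|^2=k(n)/r^6 .
\]
In an orthonormal cylindrical frame, the $\varphi\varphi$ and $zz$ components of $\partial_zB$ are $\frac3{2r^3}(3n_z^2-1)$ and $\frac3{2r^3}(1-5n_z^4)$. They have no common zero, so $k>0$. Since $B$ is odd under $x\mapsto-x$, the function $k$ is even, and Taylor expansion gives
\begin{equation}\label{tay}
\frac{\kappa_\delta}{\kappa_0}=1+\frac\delta r\,\omega(n)+O\Big(\frac{\delta^2}{r^2}\Big)\quad\mbox{for }r\ge2\delta,\qquad\omega(-n)=-\omega(n).
\end{equation}

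\begin{lemma}\label{L4}
There are constants $c_1,c_2,\delta_0>0$ such that, for $\delta\le\delta_0$, $\eta\le1$ and $m_2\le\delta^2$,
\[
c_1\delta\le E_\delta(\eta,1,m_2)-E_0(\eta,1)\le c_2\delta .
\]
\end{lemma}

\begin{proof}
All constants below are independent of $\delta$, $\eta$ and $m_2$. Let $\psi_0=\eta+1/(2r)+v_0$ be the solution for $\kappa_0$. It is even, by uniqueness. The function $c\,r^{-1/2}$ is a subsolution when $c^8\le4\min k$. Together with Lemma~\ref{L1}(a) this gives
\[
\max\big(1/(2r),\,c\,r^{-1/2}\big)\le\psi_0\le1+C/r .
\]
Consequently
\begin{equation}\label{bds}
\sigma_0:=\kappa_0\psi_0^{-6}\le C\min(1,r^{-3}),\qquad\rho_0:=\kappa_0\psi_0^{-7}\le C\min(r,r^{-5/2}).
\end{equation}

\emph{Upper bound.} Use the test function $v_0+y$, where
\[
y=\delta^{-1}\big((r_2/\delta^3)^{-1/4}-1\big)_+ .
\]
The Dirichlet term exceeds that of $v_0$ by $\int\rho_0y+\frac12\int|\nabla y|^2\le C\delta$. In the potential term the conformal factor is at least $\psi_0+y$. We treat three regions.

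On $r>2\delta$, (\ref{tay}) and (\ref{bds}) bound the excess over $\frac16\int\sigma_0$ by $C\delta\int\sigma_0/r\le C\delta$.

On $r_2<\delta/2$ we have $\kappa_\delta\le C\delta^{-2}r_2^{-4}$ and $\psi_0+y\ge c\,\delta^{-1}\max\big(1,(r_2/\delta^3)^{-1/4}\big)$. The contribution is at most
\[
C\delta^4\int_0^\infty r_2^{-2}\min\big(1,(r_2/\delta^3)^{3/2}\big)\,dr_2\le C\delta .
\]

On the rest of $r<2\delta$ we have $\kappa_\delta\le C\delta^{-2}r^{-4}$ and $\psi_0\ge1/(2r)$. This contributes at most $C\delta^3$.

\emph{Lower bound.} For $\rho\ge0$, the weighted arithmetic--geometric mean inequality gives
\[
\tfrac16\kappa\psi^{-6}\ge\tfrac76\kappa^{1/7}\rho^{6/7}-\rho\psi .
\]
Also $\int(\frac12|\nabla v|^2-\rho v)\ge-\frac12\int\rho\,G[\rho]$. Therefore
\[
E\ge J(\rho):=\int\Big(\tfrac76\kappa^{1/7}\rho^{6/7}-\rho h-\tfrac12\rho\,G[\rho]\Big),
\]
with equality when $\rho=\kappa\psi^{-7}$. We apply this to $E_\delta$ with $\rho=\rho'+\rho''$. Here $\rho'=\rho_0$ on $r>2\delta$ and $\rho''=\nu\delta^{-7}$ on $r_2<\delta^3$, both are zero elsewhere, and $\nu\in(0,1)$ is a constant to be chosen.

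Using the equality case for $E_0$, we obtain
\[
J(\rho')-E_0\ge\tfrac76\int_{r>2\delta}\Big(\Big(\frac{\kappa_\delta}{\kappa_0}\Big)^{1/7}-1\Big)\sigma_0-\tfrac76\int_{r<2\delta}\sigma_0-\int_{r>2\delta}\frac{m_2\rho_0}{2r_2}.
\]
By (\ref{tay}), $(\kappa_\delta/\kappa_0)^{1/7}\ge1+\delta\omega/(7r)-C\delta^2/r^2$ on $r>2\delta$. The term in $\omega$ integrates to zero, because $\sigma_0$ is even. With (\ref{bds}) and $m_2\le\delta^2$, we get $J(\rho')\ge E_0-C\delta^2$.

On the support of $\rho''$ we have $\kappa_\delta\ge c\,\delta^{-14}$ for small $\delta$. There we also have
\[
h+G[\rho']\le\psi_0+\frac{m_2}{2r_2}\le\frac C\delta+\frac{\delta^2}{2r_2}.
\]
This support has volume of order $\delta^9$, and $G[\rho'']\le C\nu/\delta$. Hence
\[
J(\rho'+\rho'')-J(\rho')\ge\big(c\,\nu^{6/7}-C\nu-C\nu^2\big)\delta .
\]
Fix $\nu$ so small that the bracket is positive, and then take $\delta_0$ small.
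\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The scaling (\ref{scal}) maps $\kappa_\delta$ to $\kappa_{\delta/\lambda^2}$ and fixes $\kappa_0$. Take $\delta=\delta_0$. Lemma~\ref{L4}, applied after scaling with $\lambda=m_1$, gives
\[
c_1\delta/m_1^2\le E_\delta-E_0\le c_2\delta/m_1^2
\]
whenever $m_1\ge1$, $\eta m_1\le1$ and $m_2\le\delta^2/m_1^3$.

Fix $\Lambda$ with $\Lambda^2=4c_2/c_1$. For a function $f$ of $m_1$, let $D^2f=f(1)-2f(\Lambda)+f(\Lambda^2)$. This is a second difference in $t_1$. For small $\eta$ and $m_2$ we have $D^2(E_\delta-E_0)\ge c_1\delta/2$. The potentials $W$ of the binary and $W_0$ of the single puncture are related by
\[
W=W_0+\eta m_2+\frac{m_1m_2}{2\delta}-\frac{E_\delta-E_0}{2\pi}.
\]
By Lemma~\ref{L2}(b), $\partial W_0/\partial t_1=\mu_k(\eta m_1)$ tends to the constant $\mu_*(k)$ as $\eta\to0$. So $D^2W_0\to0$. For every sufficiently small $\eta$ we can therefore choose $m_2>0$ so small that $D^2W<0$.

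Now apply (\ref{scal}) with $\lambda=1/\eta$. We obtain a binary with $u\to1$ at infinity and $|P_1|/d_{12}=(\delta\eta^2)^{-2}$, whose potential is not convex in $t$. Every sufficiently large ratio arises in this way. Up to a change of the unit of length, a Euclidean motion and the sign of $\hat K$, these are all the binaries in the theorem.

Since $W$ is not convex, there is a point $t$ at which the tangent plane does not lie everywhere below its graph. Choose $\bM=\nabla W(t)$, whose entries are positive. Then $t$ is a critical point of $F$ but not a minimizer. The spins vanish, so Theorem~\ref{T1} supplies a minimizer, which is a second root.

Finally, an isometry between the two metrics is conformal, so by Liouville's theorem it is a M\"obius transformation. If it preserves the labels of the ends, it fixes $x_1$, $x_2$ and $\infty$, and is therefore a Euclidean motion. It then carries one conformal factor to the other. This forces the bare masses to agree, which they do not.
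\end{proof}

\end{document}
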